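\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\begin{document}

\title[A short proof of the classification of Kantor triple systems]{A short proof of the classification of simple linearly compact Kantor triple systems}
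\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cantarini, Ricciardo and Santi showed that K-simple linearly compact Kantor triple systems over $\CC$ are finite-dimensional and are classified by marked Satake diagrams. We give a short proof. Finite-dimensionality is deduced from the Poincar\'e--Birkhoff--Witt theorem, with no use of the classification or the structure theory of linearly compact Lie algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\fg=\bigoplus_{p\in\ZZ}\fg_p$ be a graded complex Lie algebra and $\sigma$ a \emph{grade-reversing involution}, that is, a $\CC$-linear automorphism with $\sigma^2=1$ and $\sigma(\fg_p)=\fg_{-p}$. Then $\fg_{-1}$ is closed under the product
\begin{equation}\label{eq:product}
(xyz)=[[x,\sigma y],z]\;.
\end{equation}
Gradings supported in degrees $|p|\leq 1$ lead to Jordan triple systems. Those supported in degrees $|p|\leq 2$, which we call \emph{$5$-gradings}, lead to the following notion.

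\begin{definition}[\cite{Kantor}]\label{def:KTS}
Let $V$ be a complex vector space with a trilinear product $(xyz)$, and put $K_{x,y}(z)=(xzy)-(yzx)$. One calls $V$ a \emph{Kantor triple system} (KTS) if, identically,
\begin{itemize}
\item[(i)] $(uv(xyz))=((uvx)yz)-(x(vuy)z)+(xy(uvz))$,
\item[(ii)] $K_{K_{u,v}(x),y}=K_{(yxu),v}-K_{(yxv),u}$.
\end{itemize}
It is a \emph{Jordan} triple system if moreover all the $K_{x,y}$ vanish. It is \emph{linearly compact} if $V$ is a topological product of copies of the discrete field $\CC$ and the product $V^3\to V$ is continuous.
\end{definition}

\begin{definition}
A subspace $I\subset V$ is a \emph{K-ideal} if $(VVI)+(IVV)\subset I$, and an \emph{ideal} if in addition $(VIV)\subset I$. A linearly compact KTS with non-zero product is \emph{simple} (resp.\ \emph{K-simple}) if its only closed ideals (resp.\ closed K-ideals) are $0$ and $V$.
\end{definition}

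A K-simple system is simple. Finite-dimensional systems are linearly compact and discrete, so for them the topology plays no role.

Kantor \cite{Kantor} attached a $5$-graded Lie algebra to a KTS and classified the finite-dimensional K-simple systems up to an equivalence that forgets $\sigma$. Kaneyuki and Asano \cite{KA} used grade-reversing Cartan involutions to classify the compact real systems of classical type. The complex classification up to isomorphism is due to Cantarini, Ricciardo and Santi \cite{CRS}, and it is this result that we reprove.

Call a grading \emph{fundamental} if $\fg_{-1}\neq0$ generates $\bigoplus_{p<0}\fg_p$. A real Lie algebra is \emph{absolutely simple} if its complexification is finite-dimensional and simple. Marked Satake diagrams are recalled in \S\ref{sec:satake}.

\begin{theorem}[\cite{CRS}]\label{thm:main}\leavevmode
\begin{enumerate}
\item A simple linearly compact KTS, and in particular a K-simple one, is finite-dimensional.
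\item Let $\fg^o$ be an absolutely simple real Lie algebra with a fundamental $5$-grading. It has a grade-reversing Cartan involution, and if $\sigma$ is the $\CC$-linear extension of one, then \eqref{eq:product} makes $\fg^o_{-1}\otimes\CC$ a K-simple KTS. This defines a bijection from the isomorphism classes of such graded algebras $\fg^o$ to the isomorphism classes of K-simple linearly compact KTS.
\item These classes correspond bijectively to the isomorphism classes of marked Satake diagrams of depth $1$ or $2$. The Jordan triple systems are those of depth $1$.
\end{enumerate}
\end{theorem}

The proof in \cite{CRS} builds a linearly compact Lie algebra inside a Tanaka prolongation and transfers simplicity to it through Lie triple systems. It then invokes Cartan's classification of the infinite-dimensional simple linearly compact Lie algebras, together with the description of their $\ZZ$-gradings.

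Our main simplification, in \S\ref{sec:compact}, removes both of these deep inputs, as well as the topology on the Lie algebra. The Lie algebra of a KTS is spanned by elements $a$ with $(\ad a)^5=0$, and a continuous functional on the KTS is killed by a subalgebra of finite codimension $n$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the functional generates a module of dimension at most $5^n$. This produces a proper closed ideal of finite codimension, and (1) follows.

Spanning a Lie algebra by locally finite elements and then applying PBW is a device from the theory of integrable modules, see \cite[\S3.8]{KacBook}. The closest finiteness results we know are phrased dually: Jordan coalgebras \cite{ACM} and structurable coalgebras \cite{Zh} are locally finite, and Slinko \cite{Sl} gave a criterion for the local finiteness of Lie coalgebras (see also \cite{CGS}). We use none of these results.

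The other two steps are short forms of classical arguments, and we prove them in full. In \S\ref{sec:TKK} we obtain Kantor's correspondence by Kac's method of generators and relations \cite{Kac68}, \cite[\S1.2]{KacBook}; an account by explicit brackets, with the simplicity criterion, is in \cite{AFS}. In \S\ref{sec:finite} we pass to real forms, an idea we take from \cite{CRS}. Here a single application of Cartan's conjugacy argument \cite[\S VI.2]{Knapp} gives both directions of the bijection.

Parts (1) and (2) rely only on PBW and textbook facts about finite-dimensional Lie algebras. Part (3) uses, as \cite{CRS} does, the known description of gradings of real simple Lie algebras. Every system is presented here by the uniform formula \eqref{eq:product}; we do not rederive the case-by-case matrix and spinor models of \cite[\S\S4--7]{CRS}.

\section{Triple systems and graded Lie algebras}\label{sec:TKK}
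No topology is used in this section.

\subsection{Preliminaries on ideals}
For subspaces of a Lie algebra we write $XY=[X,Y]$, $XYZ=[X,[Y,Z]]$, and so on.

\begin{lemma}\label{lem:ideal}
Let $\fg$ be a Lie algebra generated by subspaces $A$ and $B$ such that $H=AB$ satisfies $[H,A]\subset A$ and $[H,B]\subset B$.
\begin{enumerate}
\item If $I\subset\fg$ is a subspace with $[H,I]+[A,[B,I]]\subset I$, then $\widehat I=I+\sum_{k\geq1}(A^kI+B^kI)$ is an ideal.
\item $\fg=\sum_{k\geq0}A^kA+H+\sum_{k\geq0}B^kB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Jacobi identity, $H$ preserves every $A^kI$ and $B^kI$. We have $ABI\subset I$ and, inductively for $k\geq 1$,
$$AB^{k+1}I\subset BAB^kI+HB^kI\subset B^kI\;.$$
Since $BAI\subset ABI+HI\subset I$, the same holds with $A$ and $B$ exchanged. Thus $\widehat I$ is stable under the generators.

(2) Part (1) applies to $I=A$ and $I=B$. The ideal $\widehat A+\widehat B$ contains the generators, so it equals $\fg$, and it lies in the stated sum.
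\end{proof}

\begin{definition}
A \emph{reduced pair} $(\fg,\sigma)$ is a graded Lie algebra with a grade-reversing involution, such that $\fg_{-1}+\fg_1$ generates $\fg$ and every non-zero graded ideal has a non-zero component in degree $1$ or $-1$.
\end{definition}

In a reduced pair, Lemma \ref{lem:ideal} applies with $A=\fg_{-1}$ and $B=\fg_1$. It gives
\begin{gather}
\fg_0=[\fg_{-1},\fg_1]\;,\qquad \fg_{-k-1}=[\fg_{-1},\fg_{-k}]\quad(k\geq1)\;,\label{eq:generated}\\
a\in\fg_{-k}\,,\quad k\geq2\,,\quad [a,\fg_1]=0\quad\Longrightarrow\quad a=0\;.\label{eq:faithful}
\end{gather}
For \eqref{eq:faithful}, fix $k$ and let $I$ be the space of all such $a$. Then $\widehat I$ is a graded ideal lying in degrees $\leq-2$, so it is zero.

\subsection{The Tits-Kantor-Koecher construction by generators and relations}

\begin{proposition}\label{prop:TKK}
Formula \eqref{eq:product} induces a bijection from the isomorphism classes of reduced pairs to those of triple systems $V$ satisfying axiom {\rm(i)}. Every isomorphism of such systems extends uniquely to the pairs. Moreover, $V$ is a KTS if and only if $\fg$ is $5$-graded, and $V$ is Jordan if and only if $\fg_{-2}=0$.
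\end{proposition}
\begin{proof}
In a pair, write $\bar x=\sigma x$. Then $[[u,\bar v],\bar y]=-\overline{(vuy)}$, so applying the derivation $\ad[u,\bar v]$ to $[[x,\bar y],z]$ gives axiom (i).

\emph{Existence.} Let $V$ satisfy (i), and let $\bar V$ be a second copy of the vector space $V$. Let $\widetilde\fg$ be the free Lie algebra on the space $V\oplus\bar V$ modulo the relations
\begin{equation}\label{eq:relations}
[[x,\bar y],z]=(xyz)\;,\qquad[[\bar x,y],\bar z]=\overline{(xyz)}\;.
\end{equation}
It is graded by $\deg V=-1$ and $\deg\bar V=1$, and $x\leftrightarrow\bar x$ defines a grade-reversing involution $\sigma$. By Lemma \ref{lem:ideal}(2), the map $V\to\widetilde\fg_{-1}$ is onto.

To see that it is injective, we let $\widetilde\fg$ act on the tensor algebra $T(V)$. Let $\lambda_x$ be left multiplication by $x$, and let $L_{x,y}$ be the derivation extending $z\mapsto(xyz)$. Define $\partial_y$ recursively by $\partial_y1=0$ and $\partial_y(x\otimes t)=x\otimes\partial_yt-L_{x,y}t$. Then
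$$[\lambda_x,\partial_y]=L_{x,y}\;,\qquad[L_{x,y},\lambda_z]=\lambda_{(xyz)}\;,\qquad[L_{u,v},L_{x,y}]=L_{(uvx),y}-L_{x,(vuy)}\;,$$
the last because both sides are derivations that agree on $V$ by (i). The operator $D=[L_{u,v},\partial_y]+\partial_{(vuy)}$ kills $1$, and
$$[\lambda_x,D]=-L_{(uvx),y}+[L_{u,v},L_{x,y}]+L_{x,(vuy)}=0$$
for all $x$. Hence $D=0$, that is, $[[\partial_v,\lambda_u],\partial_y]=\partial_{(vuy)}$. So $x\mapsto\lambda_x$, $\bar y\mapsto\partial_y$ respects both relations \eqref{eq:relations}. As $\lambda_x1=x$, we get $\widetilde\fg_{-1}=V$.

Let $\fr$ be the sum of all graded ideals of $\widetilde\fg$ that vanish in degrees $\pm1$. It is $\sigma$-stable, and $(\widetilde\fg/\fr,\sigma)$ is a reduced pair with triple system $V$.

\emph{Uniqueness.} Given a reduced pair $(\fg,\sigma)$, any isomorphism of triple systems $V\to\fg_{-1}$ extends uniquely to a $\sigma$-equivariant homomorphism $\widetilde\fg\to\fg$. This is graded, onto, and bijective in degrees $\pm1$, so its kernel lies in $\fr$. The image of $\fr$ is zero because $\fg$ is reduced. Hence $\fg\simeq\widetilde\fg/\fr$.

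\emph{Depth.} The Jacobi identity gives
\begin{equation}\label{eq:K}
[[u,v],\bar x]=K_{u,v}(x)\;,
\end{equation}
and, for $a=[[u,v],y]$, it gives $[a,\bar x]=[K_{u,v}(x),y]-[(yxu),v]+[(yxv),u]$. Therefore
$$[[a,\bar x],\bar z]=\big(K_{K_{u,v}(x),y}-K_{(yxu),v}+K_{(yxv),u}\big)(z)\;.$$
By \eqref{eq:generated} and \eqref{eq:faithful}, all $K_{u,v}$ vanish exactly when $\fg_{-2}=0$, and (ii) holds exactly when $\fg_{-3}=0$. The latter means that $\fg$ is $5$-graded.
\end{proof}

\subsection{Simplicity}
Every derivation of a finite-dimensional semisimple Lie algebra is inner. If the algebra is graded, it therefore has a unique \emph{grading element} $E\in\fg_0$, with $\ad E=p$ on $\fg_p$.

\begin{proposition}\label{prop:simple}
Formula \eqref{eq:product} induces a bijection between the isomorphism classes of finite-dimensional K-simple KTS and those of pairs $(\fg,\sigma)$, where $\fg$ is a finite-dimensional simple Lie algebra with a fundamental $5$-grading and $\sigma$ is a grade-reversing involution.
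\end{proposition}
\begin{proof}
Take such a pair. The subalgebra generated by $\fg_{\pm1}$ contains every $\fg_p$ with $p\neq0$ and is normalised by $\fg_0$. It is thus a non-zero ideal and equals $\fg$. So the pair is reduced and $V=\fg_{-1}$ is a KTS. Its product is non-zero, since $E\in[\fg_{-1},\fg_1]$ acts on $V$ as $-1$. A non-zero K-ideal $I$ satisfies the hypothesis of Lemma \ref{lem:ideal}(1), so $\widehat I=\fg$. In degree $-1$ this reads $I=V$.

Conversely, let $V$ be finite-dimensional and K-simple, with reduced pair $(\fg,\sigma)$. By \eqref{eq:generated}, the $5$-graded algebra $\fg$ is finite-dimensional and fundamental. Let $\fj\neq0$ be a graded ideal. Both $V\cap\fj$ and $V\cap\sigma\fj$ are K-ideals, and by symmetry we may assume that the first is non-zero. Then $V\subset\fj$. So the second contains $(VVV)=[[V,\sigma V],V]\neq0$, whence $\sigma V\subset\fj$ and $\fj=\fg$.

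In particular $[\fg,\fg]=\fg$, so the radical of $\fg$ is a proper ideal. It is stable under derivations, hence graded, hence zero. Now $\fg$ has a grading element, so all its ideals are graded and $\fg$ is simple. Proposition \ref{prop:TKK} completes the proof.
\end{proof}

\section{Linearly compact Kantor triple systems}\label{sec:compact}
\subsection{Ideals of finite codimension}

\begin{proposition}\label{prop:PBW}
Let $\fg$ be a $5$-graded Lie algebra with $\fg_0=[\fg_{-1},\fg_1]$. Let $f\in\fg^*$ be such that the bilinear form $f([a,b])$ has finite rank. Then $\ker f$ contains an ideal of finite codimension in $\fg$.
\end{proposition}
\begin{proof}
The set $N=\{a\in\fg\mid(\ad a)^5=0\}$ contains $\fg_p$ for $p\neq0$ and is stable under automorphisms. For $x\in\fg_{-1}$ and $y\in\fg_1$, it therefore contains
$$\exp(\ad x)\,y\equiv y+[x,y]\mod\fg_{-1}+\fg_{-2}\;.$$
So $[x,y]$ lies in the span of $N$, and $N$ spans $\fg$.

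The annihilator $\fh=\{a\in\fg\mid f([a,\fg])=0\}$ of $f$ in the coadjoint representation is a subalgebra of finite codimension. Choose $a_1,\dots,a_n\in N$ forming a basis of $\fg$ modulo $\fh$. By PBW, the submodule $M=U(\fg)f\subset\fg^*$ is spanned by the vectors $a_1^{k_1}\cdots a_n^{k_n}f$. Each $a_i^5$ acts as zero on $\fg^*$, so $\dim M\leq5^n$. The common kernel of the elements of $M$ is the required ideal.
\end{proof}

\subsection{Finite-dimensionality}
In a linearly compact space $V$, the open subspaces have finite codimension and form a base of neighbourhoods of $0$. We need one standard consequence.

\begin{lemma}\label{lem:continuous}
For every continuous multilinear form $F:V^m\to\CC$ there is an open subspace $W\subset V$ such that $F$ vanishes whenever one of its arguments lies in $W$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=1$ being clear. By continuity, $F$ vanishes on $U^m$ for some open subspace $U$. Let $e_1,\dots,e_r$ span a complement of $U$. Setting one argument of $F$ equal to some $e_i$ gives finitely many forms in $m-1$ variables, and we choose an open $W\subset U$ that works for all of them. If one argument of $F$ lies in $W$, expand the others along $U$ and the $e_i$. Each resulting term either has all its arguments in $U$ or has some $e_i$ among the other arguments, and so it vanishes.
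\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $V$ be a simple linearly compact KTS, and let $(\fg,\sigma)$ be the reduced pair of the underlying abstract system. Choose a continuous functional $f\neq0$ on $V=\fg_{-1}$ and extend it by zero to the other $\fg_p$. Let $W$ be given by Lemma \ref{lem:continuous} for $F(x,y,z)=f((xyz))$.

The form $f([a,b])$ pairs only $\fg_0$ with $\fg_{-1}$ and $\fg_{-2}$ with $\fg_1$. By \eqref{eq:generated} and \eqref{eq:K}, these two pairings are determined by
$$f([[x,\bar y],z])=F(x,y,z)\;,\qquad f([[x,y],\bar z])=F(x,z,y)-F(y,z,x)\;.$$
Both vanish for $z\in W$, so both have rank at most $\dim V/W$. Proposition \ref{prop:PBW} gives an ideal $\fj\subset\ker f$ of finite codimension in $\fg$.

The ideal $\fj\cap\sigma\fj$ is $\sigma$-stable, so $I=V\cap\fj\cap\sigma\fj$ is an ideal of $V$ of finite codimension. Its closure is a closed ideal on which $f$ vanishes, and is therefore zero. Thus $I=0$ and $\dim V<\infty$.
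\end{proof}

\section{Finite-dimensional systems and real forms}\label{sec:finite}
\subsection{Grade-reversing involutions and conjugations}
Let $\fg$ be a finite-dimensional graded simple complex Lie algebra, of any depth, with grading element $E$ and Killing form $\kappa$. Let $\Aut_0(\fg)$ be the group of $\CC$-linear automorphisms that preserve the grading, or equivalently fix $E$.

A \emph{conjugation} is an antilinear automorphism of order two. Taking fixed points identifies the grade-preserving conjugations with the graded real forms of $\fg$. Two such forms are isomorphic exactly when their conjugations are conjugate under $\Aut_0(\fg)$. A conjugation $\tau$ is \emph{compact} if the Hermitian form $\langle x,y\rangle_\tau=-\kappa(x,\tau y)$ is positive definite. An involution $\theta$ of a real form is a \emph{Cartan involution} if $-\kappa(x,\theta y)$ is positive definite on that form.

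We use two standard facts.
\begin{itemize}
\item[(a)] There is a compact conjugation $\tau_0$ with $\tau_0E=-E$. Indeed, $\ad E$ is diagonalisable with real eigenvalues, so $E$ lies in the real span of the coroots of some Cartan subalgebra. The conjugation of the usual compact real form is $-1$ on that span \cite[\S VI.1]{Knapp}.
\item[(b)] If an automorphism $P$ is diagonalisable with positive eigenvalues, then its real powers $P^t$ are automorphisms fixing every vector that $P$ fixes. If $s$ is $\RR$-linear and $sP=P^{\pm1}s$, then $sP^t=P^{\pm t}s$. These assertions are immediate on the eigenspaces of $P$.
\end{itemize}

\begin{lemma}\label{lem:cartan}
Let $s$ be either a grade-reversing involution or a grade-preserving conjugation of $\fg$. Then $s$ commutes with a compact conjugation $\tau$ such that $\tau E=-E$. Any two such $\tau$ are conjugate by an element of $\Aut_0(\fg)$ that commutes with $s$.
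\end{lemma}
\begin{proof}
Both $s$ and $\tau_0$ preserve $\operatorname{Re}\kappa$, so $s\tau_0$ is symmetric for the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle_{\tau_0}$. Hence $P=(s\tau_0)^2$ is a positive definite element of $\Aut_0(\fg)$, and $sPs=\tau_0P\tau_0=P^{-1}$. The compact conjugation $\tau=P^{1/4}\tau_0P^{-1/4}=P^{1/2}\tau_0$ sends $E$ to $-E$, and
$$s\tau s=P^{-1/2}s\tau_0s=P^{-1/2}P\tau_0=\tau\;.$$

If $\tau'$ is another choice, then $Q=\tau'\tau\in\Aut_0(\fg)$ commutes with $s$. It is self-adjoint and positive definite for $\langle\cdot,\cdot\rangle_{\tau'}$, because $\langle x,Qy\rangle_{\tau'}=\langle x,y\rangle_\tau$. From $\tau Q\tau=Q^{-1}$ we get $Q^{1/2}\tau Q^{-1/2}=Q\tau=\tau'$.
\end{proof}

\begin{proposition}\label{prop:real}
Every graded real form of $\fg$ has a grade-reversing Cartan involution. Extending it $\CC$-linearly induces a bijection from the isomorphism classes of graded real forms to the $\Aut_0(\fg)$-conjugacy classes of grade-reversing involutions of $\fg$.
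\end{proposition}
\begin{proof}
With $s$ and $\tau$ as in Lemma \ref{lem:cartan}, the rule $s\mapsto s\tau$ exchanges grade-reversing involutions and grade-preserving conjugations. By the lemma, it is well defined on $\Aut_0(\fg)$-conjugacy classes. It is its own inverse, since the same $\tau$ serves for $s\tau$.

Now let $s$ be the conjugation of a graded real form $\fg^o$. The involutions of $\fg^o$ are the restrictions of the maps $s\tau$, where $\tau$ runs over the conjugations commuting with $s$, and $s\tau=\tau$ on $\fg^o$. Such a restriction is Cartan and grade-reversing exactly when $\tau$ is compact and $\tau E=-E$. So the bijection is the one described.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1), only finite-dimensional systems occur. By Proposition \ref{prop:simple}, they correspond to the simple complex Lie algebras $\fg$ with a fundamental $5$-grading, together with an $\Aut_0(\fg)$-conjugacy class of grade-reversing involutions. Apply Proposition \ref{prop:real} to each such $\fg$, noting that a real grading is fundamental if and only if its complexification is.
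\end{proof}

\subsection{The classification by Satake diagrams}\label{sec:satake}
A \emph{marked Satake diagram} is the Satake diagram of an absolutely simple real Lie algebra, together with a non-empty set $\Phi$ of white nodes that contains both ends of an arrow whenever it contains one. Its \emph{depth} is $\sum_{i\in\Phi}m_i$, where $\sum m_i\alpha_i$ is the highest root. Isomorphisms are isomorphisms of Dynkin diagrams that preserve colours, arrows and $\Phi$. We quote the following classical result.

\begin{theorem}[\cite{Dj}; see also {\cite[\S3]{Ya}}]\label{thm:satake}
The isomorphism classes of absolutely simple real Lie algebras with a fundamental grading correspond bijectively to the isomorphism classes of marked Satake diagrams. In the complexification, the root space of $\sum k_i\alpha_i$ has degree $\sum_{i\in\Phi}k_i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
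The depth of a marked diagram is the largest degree that occurs in its grading. The claim follows from part (2), Theorem \ref{thm:satake} and the last assertion of Proposition \ref{prop:TKK}.
\end{proof}

Depth $2$ means that $\Phi$ consists of one node with $m_i=2$, or of two nodes with $m_i=1$. Table \ref{tab:list} lists these markings up to isomorphism, as read from the Satake diagrams in \cite{OV}. Nodes are numbered as in Bourbaki, and $i,j,p$ are positive integers. The rank $\ell$ is at least $2$, $3$, $4$ in types $B$, $C$, $D$ respectively.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$\fg^o$ & $\Phi$\\
\hline\hline
$\fsl(n,\RR)$ & $\{i,j\}$ with $i<j\leq n-i$\\
$\fsl(n,\mathbb H)$ & $\{2i,2j\}$ with $i<j\leq n-i$\\
$\fsu(p,n-p)$, $2p\leq n$ & $\{i,n-i\}$ with $i\leq p$, $2i<n$\\
\hline
$\fso(p,2\ell+1-p)$, $p\leq\ell$ & $\{i\}$ with $2\leq i\leq p$\\
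\hline
$\fsp(\ell,\RR)$ & $\{i\}$ with $i<\ell$\\
$\fsp(p,\ell-p)$, $2p\leq\ell$ & $\{2i\}$ with $i\leq p$, $2i<\ell$\\
\hline
$\fso(p,2\ell-p)$, $p\leq\ell$ & $\{i\}$ with $2\leq i\leq\min(p,\ell-2)$;\\
 & $\{\ell-1,\ell\}$ if $p\geq\ell-1$;\quad $\{1,\ell\}$ if $p=\ell\geq5$\\
$\fso^*(2\ell)$, $\ell\geq5$ & $\{2i\}$ with $2i\leq\ell-2$;\quad $\{\ell-1,\ell\}$ if $\ell$ is odd\\
\hline
split $G_2$ & $\{2\}$\\
\hline
$F\,I$ & $\{1\}$, $\{4\}$\\
$F\,II$ & $\{4\}$\\
\hline
$E\,I$ & $\{2\}$, $\{3\}$, $\{1,6\}$\\
$E\,II$, $E\,III$ & $\{2\}$, $\{1,6\}$\\
$E\,IV$ & $\{1,6\}$\\
\hline
$E\,V$ & $\{1\}$, $\{2\}$, $\{6\}$\\
$E\,VI$, $E\,VII$ & $\{1\}$, $\{6\}$\\
\hline
$E\,VIII$, $E\,IX$ & $\{1\}$, $\{8\}$\\
\hline
\end{tabular}
\medskip
\caption{The K-simple linearly compact KTS that are not Jordan.}
\label{tab:list}
\end{table}

Counting the entries recovers the enumeration in \cite{CRS}.

\begin{corollary}
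The number of isomorphism classes of non-Jordan K-simple KTS with Lie algebra $\fg$ is:
\begin{enumerate}
\item for $\fsl(\ell+1,\CC)$, $(3m^2+m)/2$ if $\ell=2m$, and $\lfloor(7m^2+10m)/4\rfloor$ if $\ell=2m+1$;
\item for $\fso(2\ell+1,\CC)$ with $\ell\geq2$, $\ell(\ell-1)/2$;
\item for $\fsp(\ell,\CC)$ with $\ell\geq3$, $(m^2+5m-4)/2$ if $\ell=2m$, and $(m^2+5m)/2$ if $\ell=2m+1$;
\item for $\fso(2\ell,\CC)$, $5$ if $\ell=4$, $2m^2-1$ if $\ell=2m\geq6$, and $2m^2+2m$ if $\ell=2m+1\geq5$;
\item for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, respectively $1$, $3$, $8$, $7$, $4$, which makes $23$ exceptional systems.
\end{enumerate}
\end{corollary}

\subsection{Derivations}
The derivation algebra, which \cite{CRS} reads off from the real form, is obtained at once.

\begin{corollary}
Let $V$ be the KTS defined by $\fg^o$ and a grade-reversing Cartan involution $\theta$. Then $\mathfrak{der}(V)\simeq\{a\in\fg^o_0\mid\theta a=a\}\otimes\CC$.
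\end{corollary}
\begin{proof}
By Proposition \ref{prop:TKK}, restriction to $V$ is an isomorphism of Lie groups from the centraliser of $\sigma$ in $\Aut_0(\fg)$ onto $\Aut(V)$. All derivations of $\fg$ are inner, so the Lie algebra of this centraliser is $\{a\in\fg_0\mid\sigma a=a\}$.
\end{proof}

\end{document}
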